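\documentclass[12pt]{amsart}
\usepackage{amssymb,times}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\CPb}{\overline{\mathbb{C}P^{2}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Einstein metrics and double covers]{Einstein metrics, smooth structures
and double covers of conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Braungardt and Kotschick. For any $k$,
there are simply connected topological four--manifolds on which at least $k$
smooth structures carry Einstein metrics and infinitely many do not, and one
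connected sum with $\CP^{2}$ makes all these structures standard. As in the
original theorem, the Chern slopes of the examples are dense in $[4,6]$. Our
Einstein manifolds are double covers of conic bundles, whose parameters are
found by solving two linear equations.
\end{abstract}

\maketitle

\section{Introduction}

Whether a closed four--manifold carries an Einstein metric depends on its smooth
structure. LeBrun~\cite{L1} derived an obstruction from Seiberg--Witten theory
which goes beyond the Hitchin--Thorpe inequality, and Kotschick~\cite{K} used it
to find homeomorphic pairs of which exactly one member is Einstein. Kotschick
also observed that a topological manifold can have arbitrarily many Einstein
smooth structures, by work of Salvetti~\cite{Sa}, and that it can have infinitely
many non--Einstein ones. Braungardt and Kotschick~\cite{BK} then obtained both on
the same manifold. See~\cite{L3} for a recent survey of the subject.

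To state their result, we write $c_{1}^{2}=2e+3\sigma$ and
$\chi=\frac14(e+\sigma)$, where $e$ is the Euler characteristic and $\sigma$ the
signature, and call $c_{1}^{2}/\chi$ the slope. A manifold \emph{dissolves} if it
is diffeomorphic to some $p\CP^{2}\# q\CPb$. We call $X$ \emph{almost completely
decomposable} (ACD) if $X\#\CP^{2}$ dissolves.

\begin{thm}[{\cite[Theorems 2 and 7]{BK}}]\label{t:main}
Let $k$ be a positive integer. Some closed simply connected topological
four--manifold carries pairwise non--diffeomorphic smooth structures
$Z_{1},\ldots,Z_{k}$ and $X_{0},X_{1},X_{2},\ldots$ such that:
\begin{itemize}
\item[{\bf 1)}] every $Z_{i}$ admits an Einstein metric, and no $X_{j}$ does,
\item[{\bf 2)}] the $Z_{i}$ and $X_{j}$ are symplectic and ACD; in particular,
their connected sums with one copy of $\CP^{2}$ are all diffeomorphic.
\end{itemize}
For each $k$, the slopes of such manifolds are dense in $[4,6]$.
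\end{thm}

The aim of this paper is to give a simpler proof of Theorem~\ref{t:main}.
Theorem~\ref{t:main2} below is a sharper version which names the topological
manifolds. We keep the strategy of~\cite{K,BK}: the $Z_{i}$ are
K\"ahler--Einstein surfaces told apart by the divisibility of the canonical class,
and the $X_{j}$ are blowups of symplectic sums. In~\cite{BK} most of the work lies
in two geography theorems, and we need neither of them.

The first produces the $Z_{i}$ as towers of more than sixteen cyclic covers of
the plane. Matching their Chern numbers takes Salvetti's lemma on sums of squares,
clusters of nearby primes, and a series of estimates. In Section~\ref{s:covers}
we use one double cover of a conic bundle instead. Once the divisibility is
prescribed, the Chern numbers are linear in the two remaining parameters, and we
simply solve for these. Our surfaces belong to the family of bidouble covers of
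the quadric, from which Catanese~\cite{Ca1,Ca2} obtained the first $k$--tuples of
homeomorphic surfaces with distinct divisibilities, using a number--theoretic
lemma of Bombieri. Braungardt and Kotschick suggested that Catanese's method
should also give odd divisibilities, and \c{S}uvaina~\cite{Su} used bicyclic
covers of the quadric to study Einstein metrics on manifolds with finite cyclic
fundamental group. What is new here is the choice of parameters, which removes the
number theory.

The second geography theorem fills a region of the plane with minimal symplectic
ACD manifolds. But the $X_{j}$ have to be blown up in any case. The blowups adjust
$c_{1}^{2}$ in steps of one, and they supply the summand $\CPb$ needed to start
dissolving. So in Section~\ref{s:acd} we need only one value of $c_{1}^{2}$ for
each $\chi$, and minimality plays no role. Like~\cite{BK}, we take from the
literature a building block of slope close to $9$, which goes back to
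Stipsicz~\cite{St}. The two stabilization lemmas we use are known, but their
proofs are short and we include them.

Section~\ref{s:main} completes the proof, and Section~\ref{s:ex} records some
explicit examples. We do not reprove the other results of~\cite{BK}, such as the
two geography theorems themselves.

\section{The geography of double covers of conic bundles}\label{s:covers}

Suppose that two oriented four--manifolds $M$ and $N$ contain closed connected
oriented surfaces of equal genus and opposite selfintersection, both denoted by
$F$. A sum $M\#_{F}N$ is formed by removing tubular neighbourhoods and gluing the
boundaries by an orientation--reversing isomorphism of the normal bundles. If $M$
is simply connected, then $\pi_{1}(M\sm F)$ is normally generated by a meridian of
$F$. Hence, whether or not $M$ is compact,
\begin{equation}\label{eq:vK}
\pi_{1}(M)=\pi_{1}(N\sm F)=1\quad\Longrightarrow\quad\pi_{1}(M\#_{F}N)=1 \ .
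\end{equation}
For the same reason, $N\sm F$ is simply connected if $N$ is and some sphere meets
$F$ transversally in a single point.

We first describe double covers as sums, by a degeneration of the kind used by
Mandelbaum and Moishezon~\cite{MM}.

\begin{lem}\label{l:deg}
Let $L$ be an ample base point free line bundle on a simply connected smooth
projective surface $R$, and let $C\in|L|$ be smooth. The double cover $Z$ of $R$
branched in a smooth curve of $|2L|$ is diffeomorphic to a sum $R\#_{C}\tilde R$,
where $\tilde R$ is the blowup of $R$ in $2L^{2}$ points of $C$, and $C$ is
identified with its proper transform. In particular $Z$ is simply connected.
\end{lem}
\begin{proof}
The smooth members of $|2L|$ form a connected family, so we may choose the branch
curve. Let $f$ be a section of $L$ defining $C$, and $s$ a section of $2L$ whose
zero set is smooth and transverse to $C$. For small $t$ consider the surfaces
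$Z_{t}=\{z^{2}=f^{2}+ts\}$ in the total space of $L$. With $\xi=z-f$ and
$\eta=z+f$ the equation is
$$
\xi\eta=ts \ .
$$
Thus $Z_{0}$ consists of two copies of $R$ meeting transversally in $C$. Along
$Z_{0}$ the total space of the family is smooth, except at the $2L^{2}$ points
$z=f=s=0$, where $\xi,\eta,s,t$ are ambient coordinates.

Blow up the total space along $\{\xi=t=0\}$. This changes nothing away from those
points. Over each of them there is a chart $(\xi,\lambda,s)$ with $t=\lambda\xi$,
$\eta=\lambda s$, and a chart $(t,\mu,\eta)$ with $\xi=\mu t$, $s=\mu\eta$. So the
total space is now smooth, and the central fibre is the reduced normal crossing
divisor $R\cup_{C}\tilde R$. In such a degeneration the nearby fibres are smooth,
and are the sum of the two components along the double curve~\cite[\S 2]{MM}.
An exceptional sphere in $\tilde R$ meets $C$ once, so~\eqref{eq:vK} applies.
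\end{proof}

\begin{thm}\label{t:covers}
Let $a$, $b$, $d$ be positive integers with
$$
d^{2}\mid a \ ,\qquad d\mid b \ ,\qquad a/d<b\leq a \ .
$$
There is a simply connected surface $Z(a,b,d)$ with ample canonical bundle and
$$
c_{1}^{2}=8a \ ,\qquad\chi=a+b+2 \ ,
$$
whose canonical class has divisibility $d$, $2d$ or $4d$.
\end{thm}
\begin{proof}
Put
$$
v=a/d \ ,\qquad h=(b-v)/d \ ,\qquad n=v+2-h \ .
$$
By hypothesis these are integers with $d\mid v$ and $1\leq h\leq v$, so that
$n\geq2$.

Let $R$ be the double cover of $\CP^{1}\times\CP^{1}$ branched in a smooth curve
of bidegree $(2,2n)$, and let $A$ and $B$ be the pullbacks of $\mathcal O(1,0)$
and $\mathcal O(0,1)$. Then
$$
A^{2}=B^{2}=0 \ ,\qquad A\cdot B=2 \ ,\qquad K_{R}=-A+(n-2)B \ .
$$
The general fibre of the second projection $R\to\CP^{1}$ is a double cover of a
line with two branch points, hence a rational curve. So $R$ is a rational surface,
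and as $K_{R}^{2}=8-4n$, it is diffeomorphic to $\CP^{2}\#(4n+1)\CPb$.

The bundle $L=(d+1)A+hB$ is ample and base point free. Let $\pi\colon Z\to R$ be
the double cover branched in a smooth curve of $|2L|$. It is simply connected by
Lemma~\ref{l:deg}. The formulae for double covers~\cite[V.22]{BHPV} give
\begin{align*}
K_{Z}&=\pi^{*}(K_{R}+L)=\pi^{*}(dA+vB) \ ,\\
c_{1}^{2}(Z)&=2(dA+vB)^{2}=8dv=8a \ ,\\
\chi(Z)&=2\chi(R)+\tfrac12L\cdot(K_{R}+L)=2+(d+1)v+dh=a+b+2 \ .
\end{align*}
The class $K_{Z}$ is ample, being the pullback of an ample class under a finite
map to the quadric. It is divisible by $d$, and its divisibility divides
$K_{Z}\cdot\pi^{*}B=4d$.
\end{proof}

\begin{cor}\label{c:tuples}
Let $u$ be odd, let $a$ be a multiple of $u^{2}$, and let $b$ be an odd multiple
of $u$ with $a/3<b\leq a$. As $d$ runs through the divisors $d>1$ of $u$, the
surfaces $Z(a,b,d)$ are pairwise non--diffeomorphic. They all admit Einstein
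metrics, and are all homeomorphic to
$$
M(a,b)=(2a+2b+3)\CP^{2}\#(2a+10b+19)\CPb \ .
$$
\end{cor}
\begin{proof}
Theorem~\ref{t:covers} applies because $d\geq3$. The signature
$c_{1}^{2}-8\chi=-8(b+2)$ is not divisible by $16$, so by Rokhlin's theorem the
surfaces are not spin. Simply connected smooth closed non--spin four--manifolds
with the same $e$ and $\sigma$ are homeomorphic~\cite{Fr}, and
$b_{2}^{+}=2\chi-1$. This identifies the homeomorphism type.

As $\sigma\neq0$, any diffeomorphism between two of the surfaces preserves
orientations. The only Seiberg--Witten basic classes of a minimal surface of
general type with $b_{2}^{+}>1$ are $\pm K$, see~\cite{Wi}. So a diffeomorphism
preserves the divisibility of $K$, whose odd part is $d$. Finally, a surface with
ample canonical bundle has a K\"ahler--Einstein metric by Aubin~\cite{A} and
Yau~\cite{Y}.
\end{proof}

\section{Geography of ACD symplectic blowups}\label{s:acd}

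Write $H=\CP^{2}\#\CPb$. Recall that surgery on a circle in a simply connected
four--manifold $X$ yields $X\#(S^{2}\times S^{2})$ or $X\#H$, and that these two
are diffeomorphic if $X$ is not spin~\cite[\S 5.2]{GS}. It follows that if
surgery on $r$ circles in $X$ yields a non--spin manifold, then this manifold is
$X\#rH$.

The following is due to Mandelbaum~\cite{Ma}. For the cobordism argument compare
also~\cite{Go1,Bay}.

\begin{prop}\label{p:M}
Let $P=M\#_{F}N$, where $M$ and $N$ are closed, $F$ has genus $g$, and $M$ and
$N\sm F$ are simply connected.
\begin{enumerate}
\item If $P$ is not spin, then $P\#H\cong M\#N\#2gH$.
\item If a $(-1)$--sphere $E\subset N$ meets $F$ transversally in one point, and
$N'$ is obtained by blowing down $E$, then $P\#\CP^{2}\cong M\#N'\#2gH$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\nu$ be the normal disc bundle of $F$. Attaching $\nu\times[0,1]$ along its
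two ends to a collar on $M\sqcup N$ gives a cobordism from $M\sqcup N$ to $P$.
Decompose $F$ into a $0$--handle, $2g$ $1$--handles and a $2$--handle $D$. This
decomposes $\nu\times[0,1]$ into a $1$--handle, $2g$ $2$--handles and a
$3$--handle. Let $V$ be the level just below the $3$--handle. It arises from
$M\#N$ by surgery on $2g$ circles, and from $P$ by surgery on one circle. As $P$
is simply connected by~\eqref{eq:vK}, this proves (1).

For (2), arrange that $E\cap\nu$ is the normal disc over an interior point of $D$.
Then $E$ misses the handles of index $\leq2$, and survives in $V$. The attaching
sphere $S=\partial(D\times[0,1])$ of the $3$--handle has square zero and meets $E$
transversally in one point. So a neighbourhood of $S\cup E$ is a punctured copy of
the nontrivial sphere bundle $H$, with fibre $S$ and section $E$. Surgery on $S$
turns this summand into $S^{4}$, and turns $V$ into $P$. Blowing down $E$ turns
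the summand into $\CP^{2}$, and therefore turns $V$ into $P\#\CP^{2}$. On the
other hand, the blowdown commutes with the surgeries on the $2g$ circles. Thus the
non--spin manifold $P\#\CP^{2}$ arises from $M\#N'$ by surgery on $2g$ circles.
\end{proof}

To vary the smooth structure we use the knot surgery of Fintushel and
Stern~\cite{FS}. Let $T$ be a torus of square zero with simply connected
complement in a closed four--manifold $X$. For a knot $K\subset S^{3}$, the
manifold $X_{K}$ is obtained by replacing a neighbourhood of $T$ with the product
of $S^{1}$ and the exterior of $K$, the longitude of $K$ being glued to the
meridian of $T$. We use the same gluing for all knots. The unknot gives back $X$.
By~\cite[\S 1]{FS}, $X_{K}$ is simply connected with the same intersection form as
$X$, and is symplectic if $X$ and $T$ are symplectic and $K$ is fibred. If
$b_{2}^{+}(X)>1$ and $T$ is a homologically nontrivial regular fibre of a cusp
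neighbourhood, then by~\cite[Theorem 1.5]{FS} the Seiberg--Witten invariants
satisfy
\begin{equation}\label{eq:FS}
\SW_{X_{K}}=\SW_{X}\cdot\Delta_{K}(t) \ ,\qquad t=\exp(2[T]) \ ,
\end{equation}
in the group ring $\Z[H_{2}(X;\Z)]$. Here $\Delta_{K}$ is the symmetrized
Alexander polynomial.

The next lemma and its proof are due to Baykur and Sunukjian~\cite{BS}. Earlier
versions were found by Auckly and by Akbulut, see~\cite{Bay}.

\begin{lem}\label{l:knot}
If $X$ is not spin, then $X_{K}\#H\cong X\#H$.
\end{lem}
\begin{proof}
It suffices to compare knots $K$ and $K'$ which differ by a crossing change. The
exterior of $K'$ is obtained from that of $K$ by $\pm1$--surgery on a circle
having linking number zero with $K$, and this preserves meridian and longitude.
Hence there is a cobordism from $X_{K}$ to $X_{K'}$ given by attaching the product
of $S^{1}$ with a four--dimensional $2$--handle. Cutting $S^{1}$ into two arcs
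splits this product into a $2$--handle and a $3$--handle. The level between them
arises from either end by surgery on a circle, so it is both $X_{K}\#H$ and
$X_{K'}\#H$.
\end{proof}

We need two building blocks.

\begin{ex}\label{ex:E}
The rational elliptic surface $E(1)=\CP^{2}\#9\CPb$ has $\chi=1$ and
$c_{1}^{2}=0$. We fix an elliptic fibration with a cusp fibre. Its regular fibres
are symplectic tori, and have simply connected complements because there is a
section.
\end{ex}

\begin{ex}\label{ex:Y}
There are closed simply connected symplectic four--manifolds $Y_{n}$, $n\geq2$,
with
$$
e(Y_{n})=75n^{2}+256n+130 \ ,\qquad\sigma(Y_{n})=25n^{2}-68n-78 \ ,
$$
each containing a symplectic torus of square zero with simply connected
complement. This is~\cite[Proposition 8]{BaK}, a modification of Stipsicz's
construction~\cite{St}. The slopes of the $Y_{n}$ tend to $9$.
\end{ex}

\begin{thm}\label{t:geo}
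Let $\eps>0$. For every sufficiently large integer $x$ there are simply connected
symplectic manifolds $P_{0},P_{1},\ldots$ with $\chi=x$ and a common value
$c_{1}^{2}\geq(9-\eps)x$, such that for each $m\geq2$ the blowups $P_{j}\#m\CPb$
are ACD, and are pairwise non--diffeomorphic as oriented manifolds.
\end{thm}
\begin{proof}
Fix a manifold $Y$ from Example~\ref{ex:Y} of positive slope $s>9-\eps$, and
divide with remainder:
$$
x-1=l\chi(Y)+r \ ,\qquad0\leq r<\chi(Y) \ .
$$
Start with $E(1)$, and let $T$ be a regular fibre in a cusp neighbourhood. Along
$l+r$ distinct regular fibres outside this neighbourhood, attach $l$ copies of $Y$
and $r$ further copies of $E(1)$ by symplectic summation~\cite{Go2}. The result
$P$ is symplectic, $T$ is a symplectic torus in it, and $P\sm T$ is simply
connected by~\eqref{eq:vK}. Both $\chi$ and $c_{1}^{2}$ are additive for sums
along tori, so that for large $x$
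$$
\chi(P)=x \ ,\qquad c_{1}^{2}(P)=s\,l\chi(Y)\geq s(x-\chi(Y))\geq(9-\eps)x \ .
$$
Let $K_{j}$ be the connected sum of $j$ trefoils, which is fibred, and put
$P_{j}=P_{K_{j}}$. All blowups will be made in the initial $E(1)$, away from the
cusp neighbourhood and the chosen fibres. They then commute with the sums and with
knot surgery.

To prove the ACD property, put $P'=P\#(m-1)\CPb$. It is built from
$E(1)\#(m-1)\CPb$ by attaching one block at a time, and since $m\geq2$, no stage
of this process is spin. We apply Lemma~\ref{l:knot} once, and then the first part
of Proposition~\ref{p:M} to each of the $l+r$ sums, gaining a copy of $H$ each
time:
\begin{align*}
P_{j}\#m\CPb\#\CP^{2}&=P'_{K_{j}}\#H\cong P'\#H\\
&\cong(r+1)E(1)\#(m-1)\CPb\#\,lY\#(l+r+1)H \ .
\end{align*}
By Wall's theorem~\cite{W}, simply connected closed four--manifolds with
isomorphic intersection forms become diffeomorphic after adding enough copies of
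$S^{2}\times S^{2}$. The form of $Y\#H$ is odd and indefinite, hence diagonal, so
$Y\#wH$ dissolves for some $w$ depending only on $Y$. The dissolved manifold again
splits off $wH$, so $lY\#wH$ dissolves by induction on $l$. For large $x$ we have
$l\geq w$, and the manifold displayed above dissolves.

It remains to distinguish the blowups, which we do by unique factorization,
compare~\cite{Sun}. Put $X=P\#m\CPb$. As $X$ is symplectic with
$b_{2}^{+}=2x-1>1$, Taubes's theorem~\cite{T} gives $\SW_{X}\neq0$. The symplectic
torus $T$ is nonzero in homology, and~\eqref{eq:FS} reads
$$
\SW_{P_{j}\#m\CPb}=\SW_{X}\cdot(t-1+t^{-1})^{j} \ .
$$
The group ring is a ring of Laurent polynomials over $\Z$, hence factorial, and
$t-1+t^{-1}$ is not a unit. So the number of irreducible factors of the
Seiberg--Witten invariant, counted with multiplicity, increases strictly with $j$.
This number is an invariant of oriented diffeomorphism.
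\end{proof}

\section{The main theorems}\label{s:main}

We begin by dissolving the surfaces of Section~\ref{s:covers}. Results of this
kind go back to~\cite{MM}, and the one below also follows from~\cite[Theorem
3.12]{Su}. For a double cover no induction is needed.

\begin{thm}\label{t:acd}
The surfaces $Z(a,b,d)$ are ACD.
\end{thm}
\begin{proof}
By Lemma~\ref{l:deg} and the second part of Proposition~\ref{p:M},
$$
Z(a,b,d)\#\CP^{2}\cong R\#R\#(2L^{2}-1)\CPb\#2gH \ ,
$$
where $g$ is the genus of $C$. We saw in the proof of Theorem~\ref{t:covers} that
$R$ dissolves.
\end{proof}

For the other smooth structures we use LeBrun's obstruction~\cite[Theorem
3.3]{L2}. If $P$ is a closed oriented four--manifold with $b_{2}^{+}>1$,
$c_{1}^{2}(P)>0$ and a nonzero Seiberg--Witten invariant, then $P\#m\CPb$ has no
Einstein metric for $m\geq\frac13c_{1}^{2}(P)$.

\begin{thm}\label{t:non}
Let $0<\eps<1$. For every sufficiently large integer $x$ and every integer
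$y\leq(6-\eps)x$, there are infinitely many pairwise non--diffeomorphic simply
connected non--spin symplectic ACD manifolds with $(\chi,c_{1}^{2})=(x,y)$, none
of which admits an Einstein metric.
\end{thm}
\begin{proof}
Take the $P_{j}$ of Theorem~\ref{t:geo}, and put $c=c_{1}^{2}(P_{j})$ and $m=c-y$.
Since $y\leq\frac23(9-\eps)x\leq\frac23c$, we have $m\geq\frac13c\geq2$. The
symplectic manifolds $X_{j}=P_{j}\#m\CPb$ have the required invariants, and are
non--spin and ACD. They are distinct as oriented manifolds, and also as unoriented
ones, because their signature $y-8x$ is negative. The $P_{j}$ have nonzero
Seiberg--Witten invariants by~\cite{T}, so LeBrun's obstruction applies.
\end{proof}

Here is the sharper version of Theorem~\ref{t:main}.

\begin{thm}\label{t:main2}
For every $\delta>0$ there is a constant $a_{0}$ with the following property. Let
$u$ be an odd number with at least $k$ divisors greater than $1$, for example
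$u=3^{k}$. Let $a\geq a_{0}$ be a multiple of $u^{2}$, and $b$ an odd multiple of
$u$, with
$$
(\tfrac13+\delta)a\leq b\leq a \ .
$$
Then the topological manifold underlying $M(a,b)$ has smooth structures
$Z_{1},\ldots,Z_{k}$ and $X_{0},X_{1},\ldots$ as in Theorem~\ref{t:main}. For each
$k$, the slopes of the manifolds so obtained are dense in $[4,6]$.
\end{thm}
\begin{proof}
The $Z_{i}$ are given by Corollary~\ref{c:tuples}. They are K\"ahler, and are ACD
by Theorem~\ref{t:acd}. Their slope satisfies
$$
\frac{8a}{a+b+2}<\frac{24}{4+3\delta}<6 \ .
$$
So if $a_{0}$ is large in terms of $\delta$, Theorem~\ref{t:non} provides $X_{j}$
with the same $\chi$ and $c_{1}^{2}$. These are homeomorphic to $M(a,b)$
by~\cite{Fr}. No $X_{j}$ is diffeomorphic to a $Z_{i}$, since only the latter are
Einstein. All the $Z_{i}\#\CP^{2}$ and $X_{j}\#\CP^{2}$ dissolve and have the same
$b_{2}^{\pm}$, so all are diffeomorphic to $M(a,b)\#\CP^{2}$.

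Given $\rho\in(\frac13,1)$, choose $\delta<\rho-\frac13$, let $a$ tend to infinity
through the multiples of $u^{2}$, and let $b$ be an odd multiple of $u$ nearest to
$\rho a$. The slopes tend to $8/(1+\rho)$, and these limits fill the interval
$(4,6)$.
\end{proof}

\begin{rem}
The full strength of Example~\ref{ex:Y} is needed only to approach the endpoint
$6$. Any simply connected symplectic block of slope $s\in(6,9]$, containing a
torus as in that example, gives Theorem~\ref{t:main} with the interval
$[4,\frac23s]$.
\end{rem}

\section{Further examples}\label{s:ex}

\begin{ex}
Take $u=3^{k}$ and $a=b=9^{k}$. For every $k$, the manifold
$$
(4\cdot9^{k}+3)\CP^{2}\#(12\cdot9^{k}+19)\CPb
$$
has at least $k$ smooth structures with Einstein metrics. As $a_{0}$ does not
depend on $k$, all but finitely many of these manifolds also have infinitely many
smooth structures without Einstein metrics. For $k=2$ the two Einstein structures
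have parameters $(d,h,n)=(3,18,11)$ and $(9,8,3)$, and both have $c_{1}^{2}=648$
and $\chi=164$.
\end{ex}

\begin{ex}
Theorem~\ref{t:covers} also gives spin manifolds, like those in~\cite[\S 5]{BK}.
Let $a$ be a multiple of $4\cdot9^{k}$ and $b$ a multiple of $2\cdot3^{k}$, with
$a/3<b\leq a$, and take $d=2\cdot3^{i}$ for $1\leq i\leq k$. The surfaces
$Z(a,b,d)$ have even canonical classes, so they are spin, and are homeomorphic
by~\cite{Fr}. They are Einstein and ACD, and the odd parts of the divisibilities
show that no two are diffeomorphic. Their slopes are again dense in $[4,6]$.
\end{ex}

\end{document}
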